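\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\curl}{\nabla\times}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Reconstruction of complex admittivity tensors from internal
magnetic fields by a single linear system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guo and Bal on the recovery of a
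complex symmetric tensor $\gamma=\sigma+\ii\omega\varepsilon$ from internal
magnetic fields. At each point, $\gamma^{-1}$ and its curl solve a linear
algebraic system whose matrix is linear in the data. Uniqueness and Lipschitz
stability, with two derivatives lost, follow by subtracting two such systems.
Six fields make the matrix injective on the whole domain when $\gamma$ is near
a constant tensor or near a smooth scalar function. In the first case we use
three pairs of opposite plane waves. In the second we use exponential
solutions, which we construct by Fourier series. No transport equation is
solved and no value of $\gamma$ has to be known in advance.
\end{abstract}

\section{Introduction}
At a frequency $\omega>0$, the electrical response of a tissue with
conductivity $\sigma$ and permittivity $\varepsilon$ is governed by its
admittivity $\gamma=\sigma+\ii\omega\varepsilon$. Boundary measurements
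determine isotropic coefficients \cite{SU,OS}, but with poor stability. Hybrid
modalities based on magnetic resonance give access to the magnetic field inside
the body, and much better estimates are then possible.

For scalar $\gamma$, Nachman, Wang, Ma and Joy \cite{NWMJ} found a pointwise
formula in terms of this field, valid where its denominator does not vanish.
Guo and Bal \cite{GB} treated symmetric tensors by means of the linear
dependences among several solutions, as was done for scalar elliptic equations
in \cite{BU,BGM}. Their main theorem gives uniqueness and stability under two
non-degeneracy hypotheses, and a global result with six fields if $\gamma$ is
nearly constant or isotropic. For the nearly constant case they diagonalize the
reference tensor. For the isotropic case they use a second reconstruction
method, a system of transport equations, whose analysis rests on the complex
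geometrical optics (CGO) solutions of Colton and P\"aiv\"arinta \cite{CP} and
on the estimates of Chen and Yang \cite{CY}. Alberti \cite{A15} replaces these
solutions by measurements at several frequencies when $\sigma$ is nearly
constant. Here, as in \cite{GB}, the frequency is fixed.

Throughout, $X\subset\R^3$ is a smooth bounded domain and the permeability
$\mu_0>0$ is a known constant. We fix $\kappa\ge1$ and call $\gamma$
\emph{admissible} if $\sigma$ and $\varepsilon$ are real symmetric matrices,
smooth on $\overline X$, with eigenvalues in $[\kappa^{-1},\kappa]$. Then
$\Re(\bar v\cdot\gamma v)\ge\kappa^{-1}|v|^2$ for $v\in\C^3$, so $\gamma$ is
invertible. With $q=\ii\omega\mu_0$, Maxwell's equations read
\begin{equation}\label{maxwell}
 \curl E+qH=0,\qquad \curl H=\gamma E\qquad\text{in }X.
\end{equation}
Equivalently, $\curl\curl E+q\gamma E=0$ and $H=-q^{-1}\curl E$. A solution is
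selected by prescribing $f=\nu\times E|_{\partial X}$, where $\nu$ is the
outward normal.

In this paper we deduce all cases of the theorem of Guo and Bal from one
formula. We expand $\curl(\gamma^{-1}\curl H)=-qH$ by the product rule and keep
the curl of $\gamma^{-1}$ as an extra unknown. The coefficients of the
resulting system are linear in $H$, which makes stability immediate. Both
global cases then reduce to the same $3\times3$ determinant
(Lemma~\ref{cyclic}). Exterior calculus, orthogonalization, the diagonalization
of complex tensors and the transport equations are no longer needed. We still
use CGO solutions in the isotropic case, but we construct them in full, without
the results of \cite{CP,CY} or weighted Sobolev spaces.

Several ingredients are borrowed. Derivatives of the coefficients appear as
local unknowns in the work of Sodickson et al.\ \cite{S}. Testing the
hypotheses on plane waves comes from \cite{GB}, and testing such rank
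conditions on CGO solutions from \cite{BU}. Our construction of the latter
combines the classical Lorenz gauge, the Liouville substitution as used in
\cite{SU}, and H\"ahner's shifted Fourier lattice \cite{H}. Passing to a matrix
Schr\"odinger equation for potentials, and recovering the constraint by
uniqueness, follows Ola and Somersalo \cite{OS}.

\section{Statements of the main results}
We begin with the forward problem. For admissible $\gamma$ and
$F\in L^2(X)^3$, consider
\begin{equation}\label{forward}
 \curl\curl w+q\gamma w=F\ \text{ in }X,\qquad
 \nu\times w=0\ \text{ on }\partial X.
\end{equation}
The imaginary part of $\int_X(|\curl w|^2+q\,\bar w\cdot\gamma w)$ controls
$\|w\|_{L^2}^2$, and the real part then controls $\|\curl w\|_{L^2}^2$. By the
Lax--Milgram lemma, \eqref{forward} has a unique solution, and
$\|w\|_{H(\mathrm{curl})}\le C\|F\|_{L^2}$. The Schauder estimate
\cite[Theorem~7]{A18} states that if $F\in C^{N,\alpha}(\overline X)^3$, with
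$N\ge1$ an integer and $0<\alpha\le\frac12$, then
$w\in C^{N,\alpha}(\overline X)^3$ and
\begin{equation}\label{schauder}
 \|w\|_{C^{N,\alpha}}\le
 C\big(\|w\|_{H(\mathrm{curl})}+\|F\|_{C^{N,\alpha}}\big)
 \le C'\|F\|_{C^{N,\alpha}}.
\end{equation}
The constants depend on $\gamma$ only through $\kappa$ and a bound for
$\|\gamma\|_{C^{N,\alpha}}$. We use \eqref{schauder} only to pass from a
reference tensor to nearby ones.

\subsection{Main hypotheses}
Let $X_0\subset X$ be open. Let $(E_j,H_j)$, $1\le j\le J=3+m$, be solutions of
\eqref{maxwell} with $H_j\in C^2(\overline{X_0})$, and put
$Y_j=\curl H_j=\gamma E_j$. The following two hypotheses are those of
\cite{GB}.

\begin{hypothesis}\label{hyp1}
$\inf_{X_0}|\det(E_1,E_2,E_3)|>0$.
\end{hypothesis}

Under this hypothesis $Y=[Y_1,Y_2,Y_3]$ is invertible on $\overline{X_0}$, and
we define $\lambda^k_l$ and $Z_k$ by
\[
 Y_{3+k}=\sum_{l=1}^3\lambda^k_lY_l,\qquad
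 Z_k=[\nabla\lambda^k_1,\nabla\lambda^k_2,\nabla\lambda^k_3],
 \qquad 1\le k\le m.
\]
Write $M_3(\C)$ for the complex $3\times3$ matrices, $S_3(\C)$ for the
symmetric ones, and $A_3(\R)$ for the real antisymmetric ones.

\begin{hypothesis}\label{hyp2}
At each point of $\overline{X_0}$, the space $S_3(\C)$ is spanned by
\[
 \mathcal W=\{(\Omega Z_kY^T)^{\mathrm{sym}}:\
 \Omega\in A_3(\R),\ 1\le k\le m\}.
\]
\end{hypothesis}

\begin{remark}
The closure expresses that the rank condition is uniform on $X_0$. This is
implicit in the estimate of \cite{GB}, whose formula for $\gamma^{-1}$ divides
by a determinant formed from $\mathcal W$. If the condition is known only at
the points of $X_0$, the theorem below applies on every relatively compact open
subset, and so still determines $\gamma$ on all of $X_0$.
\end{remark}

\subsection{Uniqueness and stability results}

\begin{theorem}\label{main}
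\textup{(i)} Let $\gamma$ be admissible and assume Hypotheses~\ref{hyp1}
and~\ref{hyp2}. Then $H_1,\dots,H_J$ determine $\gamma$ on $X_0$ through the
pointwise formula \eqref{formula}. Let $s\ge0$ be an integer with
$H_j\in W^{s+2,\infty}(X_0)$. For every admissible $\gamma'$ and any solutions
$(E_j',H_j')$ of \eqref{maxwell} with coefficient $\gamma'$,
\begin{equation}\label{stability}
 \|\gamma-\gamma'\|_{W^{s,\infty}(X_0)}\le
 C\sum_{j=1}^{J}\|H_j-H_j'\|_{W^{s+2,\infty}(X_0)}.
\end{equation}
The constant depends on the primed quantities only through an upper bound for
$\|\gamma'\|_{W^{s,\infty}(X_0)}$.

\textup{(ii)} Let $\gamma_0$ be admissible and either constant or isotropic,
and let $0<\alpha<1$. There are six smooth boundary conditions $f_1,\dots,f_6$
with the following property. For $\gamma=\gamma_0$, and for every admissible
$\gamma$ close enough to $\gamma_0$ in $C^{1,\alpha}(\overline X)$, the six
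solutions are smooth on $\overline X$ and satisfy both hypotheses with $X_0=X$.
Thus \textup{(i)} holds with $J=6$ and $X_0=X$, for every $s$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.4]{GB}. The hypotheses are not required for
$\gamma'$. A constant $\gamma_0$ need not be diagonalizable. When $\gamma$ is
isotropic, $\gamma'$ may be anisotropic, and the value of $\gamma$ at a
boundary point, which the transport equations of \cite{GB} use, is not needed.
\end{remark}

\paragraph{Outline} Section~\ref{sec:prelim} contains the linear algebra.
Section~\ref{sec:alg} proves part (i) and reduces part (ii) to the case
$\gamma=\gamma_0$. That case is settled in Section~\ref{sec:const} for constant
tensors and in Section~\ref{sec:iso} for isotropic ones.

\section{Reconstruction approach}
\subsection{Preliminaries}\label{sec:prelim}
Dot and cross products on $\C^3$ are bilinear, and $\bfe_1,\bfe_2,\bfe_3$ is
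the standard basis. In a triple of vectors or scalars, indices are read modulo
$3$. For constant matrices $B,D$ and a vector field $V$, set
\[
 L_{B,D}V=\curl(BV)+DV=\sum_{p=1}^3\bfe_p\times B\,\partial_pV+DV.
\]
For a scalar function $\lambda$ we have
\begin{equation}\label{leibniz}
 L_{B,D}(\lambda V)=\lambda L_{B,D}V+\nabla\lambda\times BV.
\end{equation}
At each point $x$, the measurements define the linear map
\[
 M(x):S_3(\C)\times M_3(\C)\to\C^{3J},\qquad
 M(x)(B,D)=\big(L_{B,D}Y_j(x)\big)_{1\le j\le J}.
\]
In fixed bases this is a $3J\times15$ matrix. Its entries are linear
combinations, with constant coefficients, of first and second derivatives of
the $H_j$.

\begin{lemma}\label{equiv}
Assume Hypothesis~\ref{hyp1}. Then Hypothesis~\ref{hyp2} holds if and only if
$M(x)$ is injective for every $x\in\overline{X_0}$.
\end{lemma}
\begin{proof}
Fix $x$. For each $B\in S_3(\C)$, exactly one $D$ gives $L_{B,D}Y_l(x)=0$ for
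$l=1,2,3$. For this $D$, \eqref{leibniz} yields
$L_{B,D}Y_{3+k}=\sum_l\nabla\lambda^k_l\times BY_l$ at $x$. The elements of
$A_3(\R)$ are the maps $\Omega v=z\times v$ with $z\in\R^3$, and at $x$
\[
 \tr\big(B\,(\Omega Z_kY^T)^{\mathrm{sym}}\big)
 =\sum_{l}(z\times\nabla\lambda^k_l)\cdot BY_l=z\cdot L_{B,D}Y_{3+k}.
\]
So $(B,D)\mapsto B$ maps $\ker M(x)$ bijectively onto the annihilator of
$\mathcal W$ for the nondegenerate form $\tr(BW)$ on $S_3(\C)$.
\end{proof}

\begin{lemma}\label{cyclic}
Let $d_1,d_2,d_3$ be a basis of $\C^3$, and let $\xi_1,\xi_2,\xi_3\in\C^3$
satisfy
\begin{equation}\label{products}
 \prod_{j=1}^3(d_j\cdot\xi_{j+1})\ne\prod_{j=1}^3(d_{j+1}\cdot\xi_j).
\end{equation}
If $B\in S_3(\C)$ and $\xi_j\times Bd_j=0$ for $j=1,2,3$, then $B=0$.
\end{lemma}
\begin{proof}
By \eqref{products} no $\xi_j$ vanishes, so $Bd_j=c_j\xi_j$ for some scalars
$c_j$. The symmetry of $B$ gives
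$(d_j\cdot\xi_{j+1})c_{j+1}-(d_{j+1}\cdot\xi_j)c_j=0$. The determinant of these
three equations is the difference of the two products. Hence all $c_j$ vanish.
\end{proof}

\subsection{Reconstruction algorithm}\label{sec:alg}
\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
Let $\Gamma$ be the matrix with columns $\curl(\gamma^{-1}\bfe_p)$. By
\eqref{maxwell} and the product rule,
\[
 -qH_j=\curl(\gamma^{-1}Y_j)
 =\sum_{p=1}^3\bfe_p\times\gamma^{-1}\partial_pY_j+\Gamma Y_j.
\]
With $u=(\gamma^{-1},\Gamma)$ and $h=(H_1,\dots,H_J)$, this says $Mu=-qh$.
Since $M$ is injective by Lemma~\ref{equiv},
\begin{equation}\label{formula}
 (\gamma^{-1},\Gamma)=-qM^+h,\qquad M^+=(M^*M)^{-1}M^*.
\end{equation}

Write $\|\cdot\|$ for the norm of the algebra $W^{s,\infty}(X_0)$. The entries
of $M^+$ belong to this algebra, because those of $M$ do and $\det(M^*M)$ has a
positive minimum on $\overline{X_0}$. Let $\delta$ be the sum on the right of
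\eqref{stability}, which we may assume finite. Subtracting $M'u'=-qh'$ from
$Mu=-qh$ gives
\[
 u-u'=M^+\big[q(h'-h)+(M'-M)u'\big].
\]
As $\|u'\|\le\|u\|+\|u-u'\|<\infty$, we obtain
$\|u-u'\|\le C_1\delta\,(1+\|u-u'\|)$, with $C_1$ independent of the primed
quantities. If $2C_1\delta\le1$, then $\|u-u'\|\le2C_1\delta$, and
\eqref{stability} follows from
$\gamma-\gamma'=\gamma\big((\gamma')^{-1}-\gamma^{-1}\big)\gamma'$. Otherwise
$\|\gamma-\gamma'\|\le2C_1(\|\gamma\|+\|\gamma'\|)\,\delta$.
\end{proof}

\begin{lemma}\label{perturb}
Let $E^0_1,\dots,E^0_6\in C^\infty(\overline X)^3$ be electric fields for an
admissible $\gamma_0$ that satisfy both hypotheses on $X$. Then
$f_j=\nu\times E_j^0|_{\partial X}$ have the property stated in
Theorem~\ref{main}\textup{(ii)}.
\end{lemma}
\begin{proof}
We may assume $\alpha\le\frac12$. The solution for $\gamma$ is
$E_j=E_j^0+w_j$, where $w_j$ solves \eqref{forward} with
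$F=q(\gamma_0-\gamma)E_j^0$. By \eqref{schauder} it is smooth on $\overline X$,
and $\gamma E_j\to\gamma_0E_j^0$ in $C^1(\overline X)$ as $\gamma\to\gamma_0$
in $C^{1,\alpha}(\overline X)$. So $\det Y$ and $\det(M^*M)$ remain bounded
away from zero, and Lemma~\ref{equiv} applies.
\end{proof}

Part (ii) therefore follows from Propositions~\ref{constant}
and~\ref{isotropic} below.

\subsection{Global reconstructions near a constant tensor}\label{sec:const}
\begin{proposition}\label{constant}
For every constant admissible $\gamma$, there are six plane waves that satisfy
Hypotheses~\ref{hyp1} and~\ref{hyp2} on $X$.
\end{proposition}
\begin{proof}
Put $A=\gamma^{-1}$. Choose a real orthonormal basis $\beta_1,\beta_2,\beta_3$
with $\beta_2$ an eigenvector of $\Re A$ and $\beta_3$ orthogonal to
$(\Im A)\beta_2$. The entries $A_{jl}=\beta_j\cdot A\beta_l$ then satisfy
$A_{23}=0$. Let $t_j\in\C$ be a root of
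\begin{equation}\label{quadratic}
 A_{j+1,j+2}+t_jA_{j+2,j+2}=t_j\,(A_{j+1,j+1}+t_jA_{j+1,j+2}).
\end{equation}
This is a quadratic equation unless $A_{j+1,j+2}=0$, in which case we take
$t_j=0$. In particular $t_1=0$. The vectors
\[
 d_j=\beta_{j+1}+t_j\beta_{j+2}
\]
form a basis, since their determinant in the basis $(\beta_j)$ is
$1+t_1t_2t_3=1$.

Equation \eqref{quadratic} says that $Ad_j\in a_jd_j+\C\beta_j$, where $a_j$ is
the expression in parentheses. We have $a_j\neq0$, because with $v=Ad_j$ we get
$a_j|d_j|^2=\bar d_j\cdot v=\overline{\bar v\cdot\gamma v}\ne0$. Choose
$\rho_j$ with $\rho_j^2=q/a_j$, and set
\[
 E_j^\pm=e^{\pm\rho_j\beta_j\cdot x}Ad_j,\qquad
 Y_j^\pm=\gamma E_j^\pm=e^{\pm\rho_j\beta_j\cdot x}d_j.
\]
Since $\beta_j\times(\beta_j\times Ad_j)=-a_jd_j$, we have
$\curl\curl E_j^\pm=-q\gamma E_j^\pm$. Take $E_j=E_j^+$ and $E_{3+j}=E_j^-$.
Hypothesis~\ref{hyp1} holds because the $d_j$ form a basis.

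If $(B,D)\in\ker M(x)$, then $\pm\rho_j\beta_j\times Bd_j+Dd_j=0$ for both
signs. Thus $D=0$ and $\beta_j\times Bd_j=0$. For $\xi_j=\beta_j$, the products
in \eqref{products} are $1$ and $t_1t_2t_3=0$. So $B=0$ by Lemma~\ref{cyclic},
and Lemma~\ref{equiv} gives Hypothesis~\ref{hyp2}.
\end{proof}

\subsection{Global reconstructions for an isotropic tensor}\label{sec:iso}
Let $\gamma$ now be an admissible scalar function, and let $K=(-R,R)^3$ contain
$\overline X$. Extend $\gamma$ smoothly so that $\Re\gamma>0$ and
$\gamma-1\in C_c^\infty(K)$. To do so, replace any smooth extension by
$\chi\gamma+1-\chi$, with a cutoff $0\le\chi\le1$ equal to $1$ on $\overline X$
and supported near it. Let $n=\sqrt\gamma$ be the principal root, and put
\[
 \theta_j=\bfe_j+\ii\bfe_{j+1},\qquad\text{so that}\quad
 \theta_j\cdot\theta_j=0,\quad \det(\theta_1,\theta_2,\theta_3)=1-\ii .
\]

\begin{lemma}\label{cgo}
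For $j=1,2,3$ and large $\tau>0$, there are a vector
$\zeta_j=\tau\theta_j+O(\tau^{-1})$ and two solutions of \eqref{maxwell},
smooth on $\overline X$, with $Y_j=e^{\zeta_j\cdot x}y_j$ and
$Y_{3+j}=e^{\zeta_j\cdot x}y_{3+j}$, where
\begin{equation}\label{amplitudes}
 y_j=n\theta_j+O(\tau^{-1}),\qquad
 y_{3+j}=\gamma\bfe_{j+2}+c_jn\theta_j+O(\tau^{-1}),\qquad c_j=O(1).
\end{equation}
Here $c_j$ is a scalar function, and the bounds hold in $C^1(\overline X)$.
\end{lemma}
\begin{proof}
\emph{Potentials.} Suppose that a vector field $U$ and a function $\psi$
satisfy, in $K$,
\begin{equation}\label{potentials}
 \Delta U=q\gamma U-2q\psi\nabla n,\qquad
 \Delta\psi=\Big(q\gamma+\frac{\Delta n}{n}\Big)\psi-2\nabla n\cdot U.
\end{equation}
Put $E=U+\nabla(\psi/n)$ and $g=\nabla\cdot U+qn\psi$. Since
$\gamma E=\gamma U+n\nabla\psi-\psi\nabla n$, the two equations give,
respectively,
\begin{equation}\label{gauge}
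 \curl\curl E+q\gamma E=\nabla g,\qquad \nabla\cdot(\gamma E)=\gamma g.
\end{equation}
Hence $\Delta g=q\gamma g$, and $E$ yields a solution of \eqref{maxwell} as
soon as $g=0$. For $V=(U,\psi)$, the system \eqref{potentials} has the form
$(\Delta-q)V=QV$, where $Q$ is a $4\times4$ matrix with entries in
$C_c^\infty(K)$.

\emph{Fourier series.} Let
$\zeta=\zeta_j=\sqrt{\tau^2+q}\,\bfe_j+\ii\tau\bfe_{j+1}$. Then
$\zeta\cdot\zeta=q$, so
\[
 e^{-\zeta\cdot x}(\Delta-q)e^{\zeta\cdot x}
 =\Delta+2\zeta\cdot\nabla=:\Delta_\zeta .
\]
The functions $e^{\ii\xi\cdot x}$ with
$\xi\in\frac\pi R(\mathbb Z+\frac12)^3$ are orthogonal in each $W^{N,2}(K)$.
Their closed span $\A^N$ consists of the restrictions to $K$ of the functions
in $W^{N,2}_{\mathrm{loc}}(\R^3)$ that change sign under each translation by
$2R\bfe_p$. It contains $C_c^\infty(K)$ and is stable under multiplication by
$C_c^\infty(K)$, and differentiation maps it into $\A^{N-1}$. The operator
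$\Delta_\zeta$ multiplies $e^{\ii\xi\cdot x}$ by $-|\xi|^2+2\ii\zeta\cdot\xi$.
As $q$ is purely imaginary, $\Re\sqrt{\tau^2+q}\ge\tau$, and so
\[
 \big|\Im(-|\xi|^2+2\ii\zeta\cdot\xi)\big|
 =2\,|\xi\cdot\bfe_j|\,\Re\sqrt{\tau^2+q}\ \ge\ \pi\tau/R.
\]
Dividing Fourier coefficients thus defines an inverse $G$ of $\Delta_\zeta$,
of norm at most $R/(\pi\tau)$ on every $\A^N$.

Given $v=(v',v_4)\in\C^3\times\C$ and $\tau$ large, the equation $r=GQ(v+r)$
is solved by contraction in $(\A^4)^4$. By Sobolev embedding, the solution
$r=(r',r_4)$ satisfies
\begin{equation}\label{remainder}
 \|r\|_{C^2(\overline K)}\le C\|r\|_{W^{4,2}(K)}\le C'|v|/\tau.
\end{equation}
Then $V=e^{\zeta\cdot x}(v+r)$ solves \eqref{potentials}. It is smooth in $K$
by interior regularity for the Laplacian.

\emph{The gauge condition.} Assume that $\zeta\cdot v'+qv_4=0$. Then
\[
 \tilde g:=e^{-\zeta\cdot x}g
 =(\nabla+\zeta)\cdot r'+qr_4+q(n-1)(v_4+r_4)
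\]
belongs to $\A^3$. The equation $\Delta g=q\gamma g$ becomes
$\tilde g=qG\big((\gamma-1)\tilde g\big)$. So
$\|\tilde g\|_{L^2(K)}\le C\tau^{-1}\|\tilde g\|_{L^2(K)}$, and $g=0$ for large
$\tau$. We have obtained a solution of \eqref{maxwell} with
\begin{equation}\label{field}
 e^{-\zeta\cdot x}E=v'+r'+(\nabla+\zeta)\frac{v_4+r_4}{n}.
\end{equation}

The condition $\zeta\cdot v'+qv_4=0$ holds for both
$v=(\ii q\tau^{-2}\bfe_{j+1},\tau^{-1})$ and $v=(\bfe_{j+2},0)$. For the first,
\eqref{remainder} gives $r=O(\tau^{-2})$ in $C^2$, so \eqref{field} equals
$\theta_j/n+O(\tau^{-1})$ in $C^1$. For the second, $r=O(\tau^{-1})$ in $C^2$,
so \eqref{field} equals $\bfe_{j+2}+c_j\theta_j/n+O(\tau^{-1})$ in $C^1$, with
$c_j=\tau r_4$. Multiplying by $\gamma=n^2$ gives \eqref{amplitudes}.
\end{proof}

\begin{proposition}\label{isotropic}
For large $\tau$, the six solutions of Lemma~\ref{cgo} satisfy
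Hypotheses~\ref{hyp1} and~\ref{hyp2} on $X$.
\end{proposition}
\begin{proof}
Hypothesis~\ref{hyp1} follows from
$\det(y_1,y_2,y_3)=(1-\ii)n^3+O(\tau^{-1})$.

Suppose that Hypothesis~\ref{hyp2} fails along a sequence $\tau\to\infty$. By
Lemma~\ref{equiv}, there are points $x_\tau\in\overline X$ and pairs
$(B_\tau,\tau D_\tau)\in\ker M(x_\tau)$ with $|B_\tau|+|D_\tau|=1$. Apply
\eqref{leibniz} with $\lambda=e^{\zeta_j\cdot x}$ and divide by $\tau\lambda$.
Since $y_j$ and $y_{3+j}$ are bounded in $C^1$, we get
\[
 \theta_j\times B_\tau\eta+D_\tau\eta=O(\tau^{-1})
 \qquad\text{for }\eta=y_j(x_\tau)\text{ and }\eta=y_{3+j}(x_\tau).
\]
The left side is linear in $\eta$. By \eqref{amplitudes},
$y_j/n=\theta_j+O(\tau^{-1})$ and
$(y_{3+j}-c_jy_j)/\gamma=\bfe_{j+2}+O(\tau^{-1})$, and the coefficients of these
combinations are bounded. So the same relation holds for $\eta=\theta_j$ and
$\eta=\bfe_{j+2}$, which span $\{\eta:\theta_j\cdot\eta=0\}$. Along a
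subsequence, $(B_\tau,D_\tau)$ converges to some $(B,D)\ne0$ with $B$
symmetric, and
\begin{equation}\label{limit}
 \theta_j\times B\eta+D\eta=0\qquad\text{whenever }\theta_j\cdot\eta=0,
 \quad j=1,2,3.
\end{equation}

Let $(d_j)$ be the basis with $d_j\cdot\theta_l=\delta_{jl}$. Use \eqref{limit}
with $\eta=d_j$ for the two indices $j+1$ and $j+2$, and subtract. This gives
$\xi_j\times Bd_j=0$ with $\xi_j=\theta_{j+1}-\theta_{j+2}$. Here
$d_j\cdot\xi_{j+1}=-1$ and $d_{j+1}\cdot\xi_j=1$, so the products in
\eqref{products} are $-1$ and $1$. Lemma~\ref{cyclic} gives $B=0$. Then
\eqref{limit} gives $Dd_j=0$ for all $j$, so $D=0$, a contradiction.
\end{proof}

Together with Lemma~\ref{perturb} and Proposition~\ref{constant}, this
completes the proof of Theorem~\ref{main}.

\end{document}
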